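# Systoles along Teichmüller disks in large genus

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Take a lattice $\Lambda=\mathbb Z+\tau\mathbb Z$ and mark on the torus $\mathbb C/110\Lambda$ the 220 points that come from $10\Lambda\cup 11\Lambda$. The double cover branched at these points has genus 111, and it sweeps out a Teichmüller disk as $\tau$ varies. If $v$ is a shortest nonzero vector of $\Lambda$, the branch points $10v$ and $11v$ are about ten times closer to each other than to all the others. So for every $\tau$ they are surrounded by an annulus of definite modulus. Replacing 10 and 11 by $m$ and $m+1$ produces disks on which every surface has a very short hyperbolic geodesic.

In a fixed genus this cannot be pushed indefinitely. The nondivergence theorems of Minsky and Weiss [Mi-We], Eskin and Masur [Es-Ma] and Athreya [At] provide a compact part of moduli space that every Teichmüller disk visits. Avila, Matheus and Yoccoz [Av-Ma-Yo] and Dozier [Do] have finer estimates near infinity for a given $\mathrm{SL}_2(\mathbb R)$-invariant measure. The constants in these results depend on the genus or on the measure. The problem studied here is how thin a disk can be when the genus grows.

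Let $s(D)$ be the supremum of the hyperbolic systole on a disk $D$ of genus $g$. We show that $s(D)\ge\pi/(3g-2)$ (Corollary **2.3**). This comes from a bound, valid for all invariant probability measures, on the mean number of simple closed geodesics shorter than $\varepsilon$. That number is at most $(3g-3)\varepsilon/(\pi-\varepsilon)$ (Theorem **2.2**), and the order $g\varepsilon$ is optimal in both variables (Corollary **4.3**).

The main result is Theorem **4.2**. It says that once $\varepsilon$ is smaller than an absolute constant times $1/\log g$, this number is governed by the area Siegel–Veech constant $c_{\rm area}$ of the measure. Consequently
$$s(D)\ \ge\ \frac1{C\,(c_{\rm area}+\log g)}$$
with $C$ an absolute constant. The construction above shows that the logarithm is needed in every large genus. In particular no thick part works for all genera, and $1/\log g$ is the exact rate of decay among the disks with $c_{\rm area}=O(\log g)$ (Corollary **5.2**). We have not determined the rate among all disks. It lies between $1/g$ and $1/\log g$, and we comment on this gap in section **6**.

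There are two ingredients. The first is an isoperimetric argument in the hyperbolic plane. It uses the disjointness of short curves, which is also the basis of [Mi-We], and it is in the spirit of the mass transport arguments of [Be-Ly-Pe-Sc]. The second is a comparison between conformal annuli and the flat metric (Proposition **3.1**). Comparisons of this kind, with constants depending on the topology, are due to Minsky [Mi1] and Rafi [Ra]. In ours the genus only enters through an additive term $\log g$.

## 1. Lengths and moduli along a disk

Throughout, $X$ is a marked closed Riemann surface of genus $g\ge2$, and $q$ is a holomorphic quadratic differential of area 1 on $X$. By a *curve* we mean an isotopy class of essential simple closed curves. We put $N=3g-3$. The letter $C$ denotes absolute constants, which may change from line to line.

We attach four numbers to a curve $\gamma$:

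- $u_\gamma$ is the largest modulus of an embedded annulus with core $\gamma$, that is, the inverse of the extremal length;
- $m_\gamma$ is the modulus of the maximal flat cylinder of $q$ with core $\gamma$, and is 0 if there is no such cylinder;
- $\ell_\gamma$ is the least length of $\gamma$ in the flat metric $|q|$;
- $w_\gamma=\log(r_\gamma/\ell_\gamma)$, where $r_\gamma$ is the infimum of $\ell_\delta$ over the curves $\delta$ with $i(\gamma,\delta)>0$.

Clearly $m_\gamma\le u_\gamma$. If $\lambda_\gamma$ is the hyperbolic length of $\gamma$, then
$$\frac{\pi}{\lambda_\gamma}-1\ \le\ u_\gamma\ \le\ \frac{\pi}{\lambda_\gamma}\tag{1.1}$$
(see Maskit [Mk]). The upper bound is the modulus of the annular cover. For the lower bound, the standard collar has modulus $(\pi-2\arctan\sinh(\lambda_\gamma/2))/\lambda_\gamma$, and $\arctan\sinh x\le x$.

Let $\mathbb H$ be the upper half plane with its metric of curvature $-1$. For $\tau\in\mathbb H$ let $q_\tau$ be the image of $q$ under the linear map $x+iy\mapsto(x+\tau y)/\sqrt{\operatorname{Im}\tau}$. The Riemann surfaces underlying the $q_\tau$ form the Teichmüller disk of $q$, and the numbers above become functions on $\mathbb H$.

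**1.2 Lemma.** *The functions $\log u_\gamma$ and $w_\gamma$ are 1-Lipschitz on $\mathbb H$. At any point at most $N$ curves satisfy $u_\gamma>1$, and at most $N$ curves satisfy $w_\gamma>0$.*

*Proof.* If $\tau$ and $\tau'$ are at distance $d$, the affine map from $q_\tau$ to $q_{\tau'}$ is $e^d$-quasiconformal and $e^{d/2}$-bi-Lipschitz. This gives the first assertion.

We have $i(\gamma,\delta)^2\le 1/(u_\gamma u_\delta)$ by [Mi2], so curves with $u>1$ are pairwise disjoint. If two intersecting curves $\gamma,\delta$ both had $w>0$, we would get $\ell_\gamma<r_\gamma\le\ell_\delta<r_\delta\le\ell_\gamma$. Finally, a family of pairwise disjoint curves has at most $N$ elements. ∎

**1.3 Lemma.** *The function $h_\gamma=2\log\ell_\gamma$ is smooth on $\mathbb H$ and satisfies $|\nabla h_\gamma|\le1$ and $\Delta h_\gamma\ge1$.*

*Proof.* Affine maps send flat geodesics to flat geodesics. Let $(x_j,y_j)$ be the holonomy vectors of the segments of a geodesic representative of $\gamma$. Then
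$$h_\gamma(\tau)=2\log\sum_j|x_j+\tau y_j|-\log\operatorname{Im}\tau .$$
The logarithm of a sum of absolute values of holomorphic functions is subharmonic, and $\Delta(-\log\operatorname{Im}\tau)=1$. The bound on the gradient follows from the bi-Lipschitz estimate used in **1.2**. ∎

## 2. Counting short curves for an invariant measure

By an *invariant measure* we mean an $\mathrm{SL}_2(\mathbb R)$-invariant probability measure $\mu$ on the moduli space of holomorphic quadratic differentials of area 1 and genus $g$. We write $\mathbb E$ for integration with respect to $\mu$.

Call a family of continuous functions $F_\gamma(q)$ *natural* if it is unchanged when $q$ is rotated, and also when a mapping class is applied to both $q$ and $\gamma$. The families $\log u_\gamma$, $w_\gamma$ and $h_\gamma$ are natural.

**2.1 Proposition.** *Let $(F_\gamma)$ be a natural family. Assume that each $F_\gamma$ is 1-Lipschitz along every disk, and that at most $N$ of the $F_\gamma$ are positive at any point. Then for every invariant measure and every $R\ge0$,*
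$$\mathbb E\,\#\{\gamma: F_\gamma>R\}\ \le\ N e^{-R}.$$

*Proof.* Define $f_\gamma$ to be $0$ where $F_\gamma\le0$, to be $e^{F_\gamma}-1$ where $0<F_\gamma\le R$, and to be $e^R-1$ where $F_\gamma>R$. This is a Lipschitz function on each disk. Almost everywhere, $|\nabla f_\gamma|\le f_\gamma+1$ on the middle set and $\nabla f_\gamma=0$ on the other two. By **1.3**,
$$\operatorname{div}(f_\gamma\nabla h_\gamma)\ \ge\ f_\gamma-|\nabla f_\gamma|\ \ge\ e^R\,\mathbf 1_{\{F_\gamma>R\}}-\mathbf 1_{\{F_\gamma>0\}} .$$

Let $V_q=\sum_\gamma f_\gamma\nabla h_\gamma$. This is a vector field on $\mathbb H$ of norm at most $Ne^R$. Choose a smooth function $\eta\ge0$ on $\mathbb H$ with compact support and integral 1. Multiplying by $\eta$, integrating by parts and summing over $\gamma$ gives
$$-\int_{\mathbb H}\langle V_q,\nabla\eta\rangle\ \ge\ e^R\int_{\mathbb H}\eta(\tau)\,\#\{\gamma:F_\gamma(q_\tau)>R\}\ -\ N .$$

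Now integrate over $q$. By invariance of $\mu$ the right side becomes $e^R\,\mathbb E\,\#\{F_\gamma>R\}-N$.

Replacing $q$ by $Aq$, with $A\in\mathrm{SL}_2(\mathbb R)$, reparametrizes the disk by an isometry of $\mathbb H$, and all orientation preserving isometries occur in this way. Hence the vector field $\mathbb E\,V_q$ is invariant under all of them. Being invariant under the rotations about each point, it is zero. So the left side has integral 0, and the result follows. ∎

Let $n_\mu(\varepsilon)=\mathbb E\,\#\{\gamma:\lambda_\gamma<\varepsilon\}$. This number bounds the measure of the $\varepsilon$-thin part.

**2.2 Theorem.** *For every invariant measure in genus $g$ and every $\varepsilon\le\pi/2$,*
$$n_\mu(\varepsilon)\ \le\ \frac{(3g-3)\,\varepsilon}{\pi-\varepsilon}.$$

*Proof.* By (1.1), $\lambda_\gamma<\varepsilon$ implies $u_\gamma>(\pi-\varepsilon)/\varepsilon\ge1$. Apply **2.1** to the family $\log u_\gamma$, as we may by **1.2**. ∎

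To pass to a single disk we use the theorems of Eskin, Mirzakhani and Mohammadi ([Es-Mi-Mo], Theorems 2.1 and 2.6), which extend to quadratic differentials by taking orientation double covers. They state that the closure of $\mathrm{SL}_2(\mathbb R)\,q$ in its stratum is the support of an invariant probability measure $\mu_q$, and that
$$\frac1T\int_0^T\frac1{2\pi}\int_0^{2\pi}\phi(g_tr_\theta q)\,d\theta\,dt\ \longrightarrow\ \int\phi\,d\mu_q$$
for every continuous $\phi$ with compact support. Here $g_t$ is the Teichmüller flow and $r_\theta$ is the rotation.

**2.3 Corollary.** *Every Teichmüller disk $D$ of genus $g$ satisfies*
$$s(D)\ \ge\ \frac{\pi}{3g-2}.$$
*Moreover, for $\varepsilon<\pi/2$, the upper density of the $\varepsilon$-thin part of $D$ with respect to the averages above is at most $(3g-3)\varepsilon/(\pi-\varepsilon)$.*

*Proof.* For $\varepsilon<\pi/(3g-2)$ the bound of **2.2** is less than 1. So the support of $\mu_q$ contains a surface with systole at least $\varepsilon$, and the first assertion follows from the continuity of the systole. For the second, the upper density is at most the $\mu_q$-measure of the closed set where the systole is $\le\varepsilon$. We apply **2.2** with $\varepsilon'$ decreasing to $\varepsilon$. ∎

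## 3. Conformal annuli and the flat metric

We now show that an annulus of modulus much larger than $\log g$ is always visible in the flat metric. Either it is largely a flat cylinder, or its core is much shorter than every curve that crosses it.

**3.1 Proposition.** *There is an absolute constant $C_0$ such that for every $g\ge2$, every $q$ and every curve $\gamma$,*
$$u_\gamma\ \le\ m_\gamma+C_0\bigl(\max(w_\gamma,0)+\log g\bigr).$$

*Proof.* By the theorem of Jenkins and Strebel [St], there is a holomorphic quadratic differential $\varphi$ on $X$ with a cylinder
$$A=\{z=x+iy:\ 0<x<T\}/2\pi i\,\mathbb Z,\qquad T=2\pi u_\gamma,$$
whose core is $\gamma$ and on which $\varphi=dz^2$. We may assume $T>4$.

The quotient $f=q/\varphi$ is a meromorphic function on $X$ of degree at most $4g-4$. On $A$ it is holomorphic and $q=f\,dz^2$. If $f$ is constant then $m_\gamma=u_\gamma$, so we assume that it is not.

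Put $v=\log|f|$ and let $a(x)$ be the mean of $v$ on the circle $\operatorname{Re}z=x$. By Jensen's formula $a$ is convex and piecewise linear. Its slope $n(x)$ is the winding number of $f$ on that circle. If $z_j=x_j+iy_j$ are the zeros of $f$ in $A$, repeated according to multiplicity, then each of them makes $n$ jump by 1 at $x_j$.

*Step 1: oscillation on a band.* This is the length–area argument for multivalent functions (compare [Ha]). Let $B=\{|\operatorname{Re}z-x|<1\}$ be contained in $A$. Let $\kappa$ be a median of $v$ on $B$, and for $s>0$ let $M(s)$ be the area of $B\cap\{v>\kappa+s\}$.

For almost every $s$, the level curve $\Gamma_s=B\cap\{v=\kappa+s\}$ has length at least $\sqrt{M(s)}/C$, by the relative isoperimetric inequality in $B$. Along $\Gamma_s$ the integral of $|\nabla v|$ is the total variation of $\arg f$, which is at most $2\pi\deg f$. The Cauchy–Schwarz inequality and the coarea formula give
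$$M(s)\ \le\ C\int_{\Gamma_s}|\nabla v|\int_{\Gamma_s}|\nabla v|^{-1}\ \le\ -Cg\,M'(s).$$
Hence $M(s)\le4\pi e^{-s/(Cg)}$. The same argument applies to $\{v<\kappa-s\}$, so
$$\int_B|v-\kappa|\le Cg .$$

Averaging over circles gives $\int_B|a-\kappa|\le Cg$, and therefore $\int_B|v-a|\le Cg$. Since $a$ is convex, the first of these bounds also gives $|n|\le Cg$ on $[2,T-2]$.

*Step 2: the contribution of the zeros.* Let $G(x+iy)=\log|1-e^{-|x|+iy}|$. This function is integrable on $\mathbb C/2\pi i\mathbb Z$ and has mean zero on each circle. It satisfies
$$\log|e^z-1|=\max(x,0)+G(z),\qquad |G(z)|\le k(x):=-\log(1-e^{-|x|}).$$
It follows that $H=v-a-\sum_jG(z-z_j)$ is harmonic on $A$ and has mean zero on each circle.

By Step 1, the integral of $|H|$ over each band is at most $Cg$. So $|H|\le Cg$ on the circles $x=1$ and $x=T-1$. As $H$ has no constant Fourier mode, we get $|H|\le Cg\,(e^{-x}+e^{x-T})$ for $2\le x\le T-2$.

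We also have $k(x)\le2e^{-|x|}$ for $|x|\ge1$. Thus for every interval $(\alpha,\beta)\subset(2,T-2)$ and every $x\in[\alpha+1,\beta-1]$,
$$|v(x+iy)-a(x)|\ \le\sum_{\alpha<x_j<\beta}k(x-x_j)\ +\ Cg\,(e^{\alpha-x}+e^{x-\beta}).\tag{3.2}$$

Put $L=C_1\log g$. By taking the absolute constant $C_1$ large, we make the last term of (3.2) as small as we wish when $x$ is at distance at least $L-1$ from $\alpha$ and $\beta$.

Up to endpoints, $(2,T-2)$ is the union of three open intervals $I_-$, $I_0$, $I_+$, possibly empty, on which $n$ is negative, zero and positive. We bound their lengths in turn.

*Step 3: the interval $I_0=(\alpha,\beta)$.* Here $a$ is constant, $f$ has no zero and $\log f$ is single valued. Suppose $|I_0|>2L+\pi$ and let $J=[\alpha+L,\beta-L]$.

By (3.2) and the gradient estimate for harmonic functions, $(\log f)'$ is small for $\operatorname{Re}z\in J$. The mean of $\log f$ on a circle does not depend on the circle, so $\log f$ is uniformly close to a constant there. Let $b$ be the mean of $\sqrt f$ on a circle. For $C_1$ large we have $|\sqrt f/b-1|\le1/2$ when $\operatorname{Re}z\in J$.

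A primitive $\zeta$ of $\sqrt f/b$ is then injective on the strip $\operatorname{Re}z\in J$, and $\zeta(z+2\pi i)=\zeta(z)+2\pi i$. The periodic function $\zeta-z$ has derivative at most $1/2$ in absolute value and constant mean on circles. So it stays within $\pi/2$ of a constant, and the image of $\zeta$ contains a vertical strip of width $|J|-\pi$. Since $q=b^2d\zeta^2$, this strip gives a flat cylinder with core $\gamma$. In all cases
$$|I_0|\ \le\ 2\pi m_\gamma+2L+\pi .$$

*Step 4: the interval $I_+$.* Here $n$ is nondecreasing and $1\le n\le Cg$. So the Stieltjes measure $\nu=d\log n$ on $I_+$ has mass at most $C\log g$. Fix $\theta\in(0,1/2)$ so small that
$$\int_0^\infty\frac{2\sinh(\theta s)}{e^s-1}\,ds\le\frac14 .$$

Let $E$ be the set of points $x\in I_+$ which are at distance at least $L$ from the ends of $I_+$ and satisfy $\nu([x-s,x+s])\le\theta s$ for all $s>0$. By the Hardy–Littlewood maximal inequality,
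$$|E|\ \ge\ |I_+|-C\log g .$$

Let $x\in E$. For $x'\in I_+$ the ratio $n(x')/n(x)$ lies between $e^{-\theta|x'-x|}$ and $e^{\theta|x'-x|}$. Hence at most $2n(x)\sinh(\theta s)$ of the $x_j$ in $I_+$ are within distance $s$ of $x$. Since $-k'(s)=1/(e^s-1)$, the sum in (3.2) for the interval $I_+$ is at most $n(x)/4$. Therefore
$$|v(x+iy)-a(x)|\le\tfrac14n(x)+1\qquad(x\in E).$$

Now take $x_0,x\in E$ with $x\ge x_0+1$. We have $n\ge n(x)/2$ on $[x-1,x]$ and $n\ge1$ on $[x_0,x-1]$. So $a(x)-a(x_0)\ge\frac12n(x)+x-x_0-1$. As $n(x_0)\le n(x)$, we obtain
$$\min_y v(x+iy)\ \ge\ v_0+x-x_0-3,\qquad\text{where }v_0=\max_y v(x_0+iy).\tag{3.3}$$

Suppose $|E|>3$. Choose $x_0\in E$ such that the part of $E$ to its left has measure less than 1. Then the set $E'$ of points $x\in E$ with $x-x_0\ge|E|-2$ has measure at least 1.

Measuring the circle $\operatorname{Re}z=x_0$ gives $\ell_\gamma\le2\pi e^{v_0/2}$. On the other hand, if $i(\gamma,\delta)>0$, every representative of $\delta$ meets every circle of $A$. Integrating (3.3) over $E'$ gives
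$$r_\gamma\ \ge\ \int_{E'}\min_y e^{v(x+iy)/2}\,dx\ \ge\ e^{(v_0+|E|-5)/2}.$$
Thus $|E|\le2w_\gamma+5+2\log2\pi$. In all cases
$$|I_+|\ \le\ 2\max(w_\gamma,0)+C\log g .$$

The change of variable $z\mapsto T-z$ gives the same bound for $|I_-|$. Since $2\pi u_\gamma=4+|I_-|+|I_0|+|I_+|$, the proposition follows. ∎

## 4. The Siegel–Veech constant and the thin part

Let $\mu$ be an invariant measure. To each maximal flat cylinder associate its holonomy vector and its area. The mean distribution of these pairs is an $\mathrm{SL}_2(\mathbb R)$-invariant measure on $((\mathbb R^2\setminus0)/\pm1)\times(0,1]$. It is locally finite, because at most $N$ cylinders have modulus greater than 1, and every pair can be moved into that range by $\mathrm{SL}_2(\mathbb R)$.

Following Veech [Ve], we conclude that it is the product of Lebesgue measure and a measure $\sigma$ on $(0,1]$. The *area Siegel–Veech constant* is $c_{\rm area}=\int a\,d\sigma(a)$. Thus the cylinders of circumference at most $\rho$ have mean total area $\pi c_{\rm area}\rho^2$.

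A cylinder of area $a$ has modulus greater than $t$ exactly when its circumference is less than $\sqrt{a/t}$. Hence
$$\mathbb E\,\#\{\gamma:m_\gamma>t\}=\frac{\pi c_{\rm area}}t .\tag{4.1}$$
For the disk of $q$ we let $c_{\rm area}$ be the constant of $\mu_q$.

**4.2 Theorem.** *There is an absolute constant $C$ with the following properties in every genus $g\ge2$.*

(i) *For every invariant measure and every $\varepsilon>0$ we have $n_\mu(\varepsilon)\ge c_{\rm area}\,\varepsilon$.*

(ii) *For every invariant measure and every $\varepsilon\le1/(C\log g)$ we have*
$$n_\mu(\varepsilon)\ \le\ 4\,c_{\rm area}\,\varepsilon+e^{-1/(C\varepsilon)}.$$

(iii) *Every Teichmüller disk satisfies*
$$s(D)\ \ge\ \frac1{C\,(c_{\rm area}+\log g)} .$$

*Proof.* If $m_\gamma>\pi/\varepsilon$, then $\lambda_\gamma<\varepsilon$ by (1.1). So (i) follows from (4.1).

For (ii) we may assume $\varepsilon\le\pi/2$. Put $t=\pi/(4\varepsilon)$. If $\lambda_\gamma<\varepsilon$, then $u_\gamma>2t$. By **3.1**, either $m_\gamma>t$ or $\max(w_\gamma,0)>t/C_0-\log g$. For $C$ large the last quantity is positive. We then apply (4.1) to the first case and **2.1**, with the family $w_\gamma$, to the second:
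$$n_\mu(\varepsilon)\ \le\ 4\,c_{\rm area}\,\varepsilon+Ng\,e^{-\pi/(4C_0\varepsilon)} .$$
If $C$ is large and $\varepsilon\le1/(C\log g)$, the last term is at most $e^{-1/(C\varepsilon)}$.

For (iii), take $\varepsilon=1/(C(c_{\rm area}+\log g))$ with $C>8$. The first term in (ii) is less than $1/2$ and the second is at most $1/g$. So $n_{\mu_q}(\varepsilon)<1$, and we conclude as in **2.3**. ∎

**4.3 Corollary.** *Let $\mu$ be the Masur–Veech probability measure on the hyperelliptic component of $\mathcal H(2g-2)$. For all $\varepsilon\le\pi/2$,*
$$\frac{g\,\varepsilon}{\pi^2}\ \le\ n_\mu(\varepsilon)\ \le\ \frac{6g\,\varepsilon}{\pi}.$$
*In particular the bound of* **2.2** *is optimal up to an absolute factor, for every $g$ and every $\varepsilon\le\pi/2$.*

*Proof.* By Eskin, Kontsevich and Zorich ([Es-Ko-Zo], Theorem 1 and Corollary 1), the sum of the nonnegative Lyapunov exponents of this component is
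$$\frac{g^2}{2g-1}=\frac{g(g-1)}{3(2g-1)}+\frac{\pi^2}3\,c_{\rm area}.$$
So $c_{\rm area}=g(2g+1)/((2g-1)\pi^2)\ge g/\pi^2$. Now apply **4.2** (i) and **2.2**. ∎

## 5. Square-tiled surfaces that remain thin

We return to the example of the introduction and adapt it to every large genus.

**5.1 Proposition.** *For every sufficiently large $g$ there is a square-tiled surface of genus $g$ whose disk $D$ satisfies*
$$s(D)\ \le\ \frac{12\pi^2+o(1)}{\log g},\qquad c_{\rm area}\le\frac6{\pi^2}.$$

*Proof.* Let $m=\lfloor g^{1/6}/2\rfloor$ and $p=m(m+1)$. Let $k$ be the largest integer with $k^2p\le g-1$, and put $r=2(g-1-k^2p)$. We have $r<2(2k+1)p$, while $k\sim2g^{1/3}$ and $4p\sim g^{1/3}$. So $r<k^2$ for large $g$.

Let $\Lambda=\mathbb Z+\tau\mathbb Z$. On the torus $\mathbb C/kp\Lambda$, the set $m\Lambda\cup(m+1)\Lambda$ gives
$$k^2\bigl((m+1)^2+m^2-1\bigr)=2k^2p$$
points. Add $r$ further points of $\Lambda/kp\Lambda$ and take a double cover branched at these $2g-2$ points. It has genus $g$. With the pull-back of $dz$ it is square-tiled for $\tau=i$, and its disk is obtained by letting $\tau$ vary.

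Fix $\tau$ and let $v$ be a shortest nonzero vector of $\Lambda$. For each of the $k^2$ points $z_0$ of $p\Lambda/kp\Lambda$, consider the open Euclidean disk with center $z_0+mv$ and radius $m|v|$. In $\mathbb C$ the centers are at least $p|v|\ge2m|v|$ apart, so these disks are embedded in the torus and pairwise disjoint.

Each of them contains exactly two points of $m\Lambda\cup(m+1)\Lambda$, namely $z_0+mv$ and $z_0+(m+1)v$. Since $r<k^2$, one of them contains none of the added points. For that one, the annulus
$$|v|<|z-z_0-mv|<m|v|$$
avoids the branch points and encloses exactly two of them.

This annulus therefore lifts isomorphically to the double cover. The core of a lift is nonseparating, because there are branch points on both sides of the annulus. The modulus is $(\log m)/2\pi$, so by (1.1) the systole is at most $2\pi^2/\log m$. This gives the first inequality.

Normalize the cover to have area 1, so that the torus has area $1/2$. The invariant measure projects to the Haar measure on tori. For that measure, the mean number of directions having a primitive period of length at most $\rho$ is $6\rho^2/\pi$. Every cylinder of the cover with circumference at most $\rho$ lies in one of these directions, and the cylinders in a given direction have total area at most 1. Hence $\pi c_{\rm area}\le6/\pi$. ∎

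Together with **4.2** (iii) this gives the exact rate.

**5.2 Corollary.** *There is no $\varepsilon>0$ such that all Teichmüller disks, in all genera, meet the $\varepsilon$-thick part. More precisely, fix $K>0$. For large $g$, the infimum of $s(D)$ over the disks of genus $g$ with $c_{\rm area}\le K\log g$ lies between*
$$\frac1{C(K+1)\log g}\qquad\text{and}\qquad\frac{12\pi^2+o(1)}{\log g}.$$

The same surfaces show that the range of $\varepsilon$ in **4.2** (ii) has the right order. They satisfy $n_\mu(\varepsilon)\ge1$ for $\varepsilon=13\pi^2/\log g$ and large $g$, whereas the right side of **4.2** (ii) tends to 0 for this choice of $\varepsilon$.

## 6. Remarks on the remaining cases

**6.1** Let $s_g$ be the infimum of $s(D)$ over all disks of genus $g$. We have proved
$$\frac{\pi}{3g-2}\ \le\ s_g\ \le\ \frac{12\pi^2+o(1)}{\log g},$$
and we do not know the order of $s_g$. By **4.2** (iii), a sequence of disks with $s(D)\log g\to0$ must have $c_{\rm area}/\log g\to\infty$.

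Improving the order of the lower bound would require using the connectedness of the surface, which plays no role in **2.1**. Indeed, let $p$ be a prime and take the disjoint union of the $p+1$ tori $\mathbb C/\Lambda'$, where $\Lambda'$ has index $p$ in $\mathbb Z+\tau\mathbb Z$. For every $\tau$ one of the $\Lambda'$ contains a shortest vector of $\mathbb Z+\tau\mathbb Z$. The corresponding torus has a cylinder of modulus at least $p\sqrt3/2$, although the union carries at most $p+1$ disjoint curves.

**6.2** Corollary **2.3** does not extend to arbitrary algebraic curves in moduli space, even in genus 2. Fix a small $\delta>0$ and let $t$ vary in the family
$$y^2=(x^2-\delta^2)\bigl((x-1)^2-\delta^2\bigr)(x-t).$$
One of the two annuli $\delta<|x|<1/2$ and $\delta<|x-1|<1/2$ avoids $t$. So every member of the family has systole at most $2\pi^2/\log(1/2\delta)$.
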